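\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[A Short Proof of Convergence to the Grim Reaper]
{A Short Proof of Convergence to the Grim Reaper for a Curvature Flow with Unbounded Boundary Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K93, 53E10, 35B40, 35C07}
\keywords{Curvature flow, grim reaper, tangent angle, maximum principle}

\begin{abstract}
Let a graph move by its curvature in the band $[-1,1]\times\R$, with outward slope equal to its height at each end. Lou, Wang and Yuan proved that it converges to the {\it grim reaper} spanning the band. They used the zero number argument, first for symmetric solutions and then for general ones. We give a short proof which applies the weak maximum principle twice to the tangent angle. An affine upper solution gives an interior gradient estimate that is uniform in time. An upper solution built from $\sqrt{1-x^2}$ then shows that the angle tends to $\pi x/2$, uniformly up to the boundary.
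\end{abstract}

\maketitle

\section{Introduction}

The curve shortening flow $V=H$, in which the normal velocity of a plane curve equals its curvature, has a large literature going back to Gage and Hamilton \cite{GH}. For the graph of a function $y=u(x,t)$ in the band $[-1,1]\times\R$, it takes the form
\begin{equation}\label{A}
u_t=\frac{u_{xx}}{1+u_x^2},\qquad -1<x<1,\ t>0,
\end{equation}
and the long time behavior is governed by the way the graph meets the sides of the band. In 1993, Altschuler and Wu \cite{AW} treated constant boundary slopes and obtained convergence to a traveling wave. In 2012, Chou and Wang \cite{CW} studied Robin conditions. Under some of these the solution escapes to infinity, so that its boundary slopes are unbounded, and they left the limiting shape undetermined. The model case is
\begin{equation}\label{B}
\left\{
\begin{array}{ll}
\displaystyle u_t=\frac{u_{xx}}{1+u_x^2}, & -1<x<1,\ t>0,\\[2mm]
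u_x(\pm1,t)=\pm u(\pm1,t), & t>0,\\[1mm]
u(x,0)=u_0(x), & -1\le x\le 1.
\end{array}
\right.
\end{equation}
In 2019, Lou, Wang and Yuan \cite{LWY} identified the limit as the {\it grim reaper}
$$
\varphi_0(x)+\frac{\pi}{2}t,\qquad \varphi_0(x):=-\frac{2}{\pi}\ln\Big[\cos\frac{\pi x}{2}\Big],\quad -1<x<1.
$$

Later works on unbounded boundary slopes include \cite{YZ} for anisotropic flows with a driving force, \cite{CLWY,PXY} for higher dimensions, and \cite{KL} for slopes that are infinite from the start.

\medskip

The purpose of this paper is to give a simpler proof of the main theorem of \cite{LWY}, which reads as follows.

\begin{thm}\label{thm:main}
Let $u_0\in C^1([-1,1])$ satisfy
\begin{equation}\label{ini}
u_0\ge 1\ \mbox{ in } [-1,1],\qquad u_0'(\pm1)=\pm u_0(\pm1).
\end{equation}
Then \eqref{B} has a time-global solution. Every such solution $u$ tends to $+\infty$ uniformly in $x$ as $t\to\infty$, and
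\begin{equation}\label{conv}
u(x,t+s)-u(0,s)\to\varphi_0(x)+\frac{\pi}{2}t\qquad\mbox{as } s\to\infty
\end{equation}
in $C^{2,1}_{loc}((-1,1)\times\R)$.
\end{thm}

The proof in \cite{LWY} begins with symmetric solutions, whose slopes are estimated by counting intersections with two families of grim reapers; this is the zero number argument of \cite{Ang}. A general solution is then trapped between two symmetric ones. Two further zero number arguments bound its gradient and classify its $\omega$-limits. The paper \cite{YZ} also relies on symmetric solutions and zero numbers.

We replace all of these steps by two explicit comparisons for the tangent angle $\theta=\arctan u_x$, which solves $\theta_t=\cos^2\theta\cdot\theta_{xx}$. However large the boundary slope becomes, the angle stays below $\pi/2$. So an affine function equal to $\pi/2$ at $x=1$ can serve as an upper solution for all time, and this gives $\cos^2\theta\ge\mu(1-x^2)^2$ for some $\mu>0$. That bound is exactly what makes $e^{-\mu t}\sqrt{1-x^2}$ an upper solution of the same linear equation, and $\theta\to\pi x/2$ follows.

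The equation for $\theta$ is classical. It appears in \cite[Section 5.2]{LWY}, where the zeros of $\theta$ minus an affine function are counted after the gradient estimate has been obtained. For a radial problem with specially chosen initial data, Pu, Xin and Yuan \cite[Section 4]{PXY} compare $\sin\theta$ directly with the corresponding quantity for translating solutions; this is close in spirit to our first comparison. The function $\sqrt{1-x^2}$ is familiar from proofs of Hardy's inequality on an interval. We know of no earlier proof of Theorem \ref{thm:main} along the present lines.

In section 2 we express the flow and its traveling waves through the angle, and list the textbook facts that we use. In section 3 we prove global existence and show that the solution rises to infinity. That section is routine, and it includes details that \cite{LWY} leaves to the standard theory. Section 4 contains the new argument.

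\section{Traveling Waves and the Tangent Angle}

We begin by fixing the class of solutions.

\begin{defn}
Let $0<T\le\infty$. A solution of \eqref{B} on $[0,T)$ is a function
$$
u\in C([-1,1]\times[0,T))\cap C^{2,1}([-1,1]\times(0,T))
$$
that satisfies \eqref{B} pointwise. It is time-global if $T=\infty$.
\end{defn}

By interior regularity, a solution is smooth in $(-1,1)\times(0,T)$. Put
$$
\theta:=\arctan u_x\in\Big(-\frac\pi2,\frac\pi2\Big),\qquad a:=\cos^2\theta=\frac{1}{1+u_x^2}\in(0,1].
$$
Equation \eqref{A} says that $u_t=\theta_x$. Since $\theta_t=a\,u_{xt}$, we obtain
\begin{equation}\label{theta}
u_t=\theta_x,\qquad \theta_t=a\,\theta_{xx},\qquad (u_x)_t=(a\,(u_x)_x)_x .
\end{equation}
Thus a traveling wave of speed $c$ has an affine angle with $\theta_x=c$. For the grim reaper $\varphi_0(x)+\frac\pi2t$, the angle is $\pi x/2$.

We use four standard facts. The first is the weak maximum principle.

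\medskip\noindent
{\bf (M)} Let $z$ be continuous in $[-1,1]\times[t_0,t_1]$. Suppose that in the interior $z$ is $C^{2,1}$ and $z_t\le Az_{xx}$ for some function $A\ge0$. If $z\le0$ for $t=t_0$ and for $x=\pm1$, then $z\le0$ everywhere.

\medskip
Note that (M) needs neither a positive lower bound for $A$ nor differentiability of $z$ at $x=\pm1$.

The next two facts are the De Giorgi--Nash and Schauder estimates; see \cite[Theorems III.10.1, IV.5.3 and IV.10.1]{LSU}. Let $R=J\times[t_0,t_2]$ and $R'=J'\times[t_1,t_2]$, where $t_0<t_1<t_2$ and $J,J'$ are compact intervals. Either $J'$ lies in the interior of $J$, or $J=J'=[-1,1]$; we call the latter the {\it boundary case}. Let $0<\lambda\le A\le1$ in $R$.

\medskip\noindent
{\bf (H)} Let $p,p_x$ be continuous in $R$, with $p_t=(Ap_x)_x$ weakly and $|p|\le N$. In the boundary case assume also $\|p(\pm1,\cdot)\|_{C^{1/2}}\le N$. Then $\|p\|_{C^{\alpha,\alpha/2}(R')}\le C$ for some $\alpha\in(0,1)$.

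\medskip\noindent
{\bf (S)} Let $z\in C^{2,1}(R)$ solve $z_t=Az_{xx}$, where $\|A\|_{C^{\alpha,\alpha/2}(R)}\le N$. In the boundary case assume also $z_x(\pm1,t)=\pm z(\pm1,t)$. Then $\|z\|_{C^{2+\alpha,1+\alpha/2}(R')}\le C\sup_R|z|$.

\medskip
The constants $C$, and the exponent in (H), depend only on $\lambda$, $N$, $J$, $J'$, $t_1-t_0$, an upper bound for $t_2-t_0$, and in (S) on $\alpha$. The last fact is short time existence for smooth data \cite[Section 8.5]{Lun}.

\medskip\noindent
{\bf (E)} If $0<\alpha<1$, $u_0\in C^{2+\alpha}([-1,1])$ and $u_0'(\pm1)=\pm u_0(\pm1)$, then \eqref{B} has a solution in $C^{2+\alpha,1+\alpha/2}([-1,1]\times[0,\tau])$ for some $\tau>0$.

\section{Global Existence for \eqref{B}}

We first bound the height.

\begin{lemma}\label{lem:height}
Let $u$ be a solution of \eqref{B} on $[0,T)$ with $\frac34<u_0<M$. Then
$$
\underline u:=\frac{2+x^2+t}{4}<u<Me^{5t}\cosh 2x=:\overline u\qquad\mbox{in }[-1,1]\times[0,T).
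$$
\end{lemma}

\begin{proof}
Both inequalities hold at $t=0$. We rule out a first point of contact.

Suppose $u$ first touches $\underline u$ at an interior point. There $|u_x|\le\frac12$, $u_{xx}\ge\frac12$ and $u_t\le\frac14$, whereas \eqref{A} gives $u_t\ge\frac25$. If the contact is at $x=\pm1$, then $u=\pm u_x\le\pm\underline u_x=\frac12<\underline u$ there, which is also impossible.

Suppose $u$ first touches $\overline u$ at an interior point. There $5\overline u\le u_t=au_{xx}\le4\overline u$, which is impossible. If the contact is at $x=\pm1$, then $u=\pm u_x\ge\pm\overline u_x=(2\tanh2)\,\overline u>\overline u$ there, again a contradiction.
\end{proof}

Next we bound the derivatives on finite time intervals.

\begin{lemma}\label{lem:apriori}
Let $T<\infty$, and let $u\in C^{2,1}([-1,1]\times[0,T))$ solve \eqref{B} with $\frac34<u_0<M$ and $|u_0'|\le M$. Put $K:=Me^{5T}\cosh2$. Then
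\begin{equation}\label{rough}
|u|\le K,\qquad |u_x|\le K,\qquad |u(x,t)-u(x,s)|\le(2K+\pi)|t-s|^{1/2}.
\end{equation}
For each $\tau\in(0,T)$ there are $\alpha\in(0,1)$ and $C$, depending only on $M,T,\tau$, such that
\begin{equation}\label{smooth}
\|u\|_{C^{2+\alpha,1+\alpha/2}([-1,1]\times[\tau,T))}\le C.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:height}, $0<u\le K$. Hence $|u_x|\le K$ for $t=0$ and for $x=\pm1$. Applying (M) to $\pm\theta-\arctan K$ gives $|u_x|\le K$ everywhere.

For the third bound we use a well-known averaging argument. We may assume $0<h:=|t-s|^{1/2}\le1$. Let $I\subset[-1,1]$ be an interval of length $h$ containing $x$. Since $u_t=\theta_x$ and $|\theta|<\pi/2$, the mean values of $u(\cdot,t)$ and $u(\cdot,s)$ over $I$ differ by at most $\pi|t-s|/h=\pi h$. They lie within $Kh$ of $u(x,t)$ and $u(x,s)$, respectively. This proves \eqref{rough}.

Now $a\ge(1+K^2)^{-1}$, and the boundary values $u_x(\pm1,\cdot)=\pm u(\pm1,\cdot)$ are bounded in $C^{1/2}$. By \eqref{theta} and (H), $u_x$ is bounded in $C^{\alpha,\alpha/2}([-1,1]\times[\tau/2,T))$, and therefore so is $a$. Applying (S) to $u_t=au_{xx}$ gives \eqref{smooth}.
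\end{proof}

\begin{prop}\label{prop:exist}
If $u_0\in C^1([-1,1])$ satisfies \eqref{ini}, then \eqref{B} has a time-global solution.
\end{prop}

\begin{proof}
First let $u_0>\frac34$ be smooth, with $u_0'(\pm1)=\pm u_0(\pm1)$. By (E) there is a solution that is $C^{2,1}$ up to $t=0$. Continue it to a maximal interval $[0,T)$. If $T<\infty$, then by \eqref{smooth} it extends to $t=T$, and $u(\cdot,T)\in C^{2+\alpha}$ satisfies the boundary conditions. Then (E) continues it beyond $T$. Hence $T=\infty$.

For general $u_0$, write $u_0=e^{x^2/2}v$, so that $v'(\pm1)=0$. Approximating $v'$ uniformly by functions in $C_c^\infty((-1,1))$, we obtain smooth data $u_{0n}>\frac34$ that satisfy the boundary conditions and tend to $u_0$ in $C^1$. Their solutions obey \eqref{rough} and \eqref{smooth} uniformly in $n$. So a subsequence converges uniformly on every $[-1,1]\times[0,T]$, and in $C^{2,1}$ on every $[-1,1]\times[\tau,T]$ with $\tau>0$. The limit is a time-global solution of \eqref{B}.
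\end{proof}

\section{General Solutions}

In this section $u$ is any time-global solution of \eqref{B} with $u_0\ge1$. By Lemma \ref{lem:height} we have $u>t/4$. The boundary conditions then give
\begin{equation}\label{bdry}
\pm\theta(\pm1,t)>0\quad(t>0),\qquad \theta(\pm1,t)\to\pm\frac\pi2\quad(t\to\infty).
\end{equation}
We regard $z_t=a(x,t)z_{xx}$ as a linear equation whose coefficient is determined by $u$. Its solutions include $\theta$ and all affine functions of $x$.

\subsection{Interior gradient estimate}

\begin{lemma}\label{lem:gradient}
There is $\mu>0$ such that
\begin{equation}\label{gradient}
a(x,t)=\frac1{1+u_x^2(x,t)}\ge\mu(1-x^2)^2,\qquad x\in[-1,1],\ t\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Define $\delta>0$ by $\max|\theta(\cdot,1)|=\frac\pi2-2\delta$, and set
$$
\ell(x):=\frac\pi2-\delta(1-x).
$$
Then $\theta(x,1)\le\frac\pi2-2\delta\le\ell(x)$. For $t\ge1$ we also have
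$$
\theta(1,t)<\frac\pi2=\ell(1),\qquad \theta(-1,t)<0\le\ell(-1).
$$
By (M), $\theta(x,t)\le\ell(x)$ for all $t\ge1$. The same argument applied to $u(-x,t)$ gives $-\theta(x,t)\le\ell(-x)$. Hence $|\theta|\le\frac\pi2-\delta(1-|x|)$, and
$$
\cos\theta\ge\frac2\pi\Big(\frac\pi2-|\theta|\Big)\ge\frac{2\delta}{\pi}(1-|x|)\ge\frac\delta\pi(1-x^2).
$$
So \eqref{gradient} holds with $\mu=\delta^2/\pi^2$.
\end{proof}

\subsection{Convergence of the angle}

\begin{lemma}\label{lem:angle}
As $t\to\infty$, $w(x,t):=\theta(x,t)-\frac\pi2x$ tends to $0$ uniformly in $[-1,1]$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. By \eqref{bdry} there is $t_0\ge1$ such that $|w(\pm1,t)|<\varepsilon$ for $t\ge t_0$. Let $\rho(x):=\sqrt{1-x^2}$. The set where $|w(\cdot,t_0)|\ge\varepsilon$ is a compact subset of $(-1,1)$, so $|w(\cdot,t_0)|\le\varepsilon+L\rho$ for some $L>0$. Put
$$
z(x,t):=\varepsilon+Le^{-\mu(t-t_0)}\rho(x).
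$$
We have $\rho''=-\rho^{-3}$, and $a\ge\mu\rho^4$ by \eqref{gradient}. Therefore
$$
z_t-az_{xx}=Le^{-\mu(t-t_0)}\big(a\rho^{-3}-\mu\rho\big)\ge0,\qquad -1<x<1,\ t>t_0.
$$
Since $w_t=aw_{xx}$, applying (M) to $\pm w-z$ gives $|w|\le z$ for $t\ge t_0$. Thus $\limsup_{t\to\infty}\max|w(\cdot,t)|\le\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

\subsection{Convergence of the solution}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence is Proposition \ref{prop:exist}, and $u\to+\infty$ uniformly by Lemma \ref{lem:height}. It remains to prove \eqref{conv}.

Fix $0<r<r_1<r_2<1$. By \eqref{gradient}, in $[-r_2,r_2]\times[1,\infty)$ the slope $u_x$ is bounded and $a$ is bounded away from $0$. By (H), $u_x$ and hence $a$ are bounded in $C^{\alpha,\alpha/2}([-r_1,r_1]\times[s-2,s])$, uniformly for $s\ge4$. Applying (S) to $w_t=aw_{xx}$ and using Lemma \ref{lem:angle}, we obtain
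$$
\max_{|x|\le r}|w_x(x,s)|\le C\sup_{[-1,1]\times[s-2,s]}|w|\to0\qquad\mbox{as }s\to\infty.
$$
Consequently, as time tends to infinity, uniformly for $|x|\le r$,
$$
u_x=\tan\theta\to\tan\frac{\pi x}2=\varphi_0'(x),\qquad u_t=\frac\pi2+w_x\to\frac\pi2,
$$
and $u_{xx}=(1+u_x^2)u_t\to\varphi_0''(x)$. These are the required limits of the derivatives in \eqref{conv}. Finally,
$$
u(x,t+s)-u(0,s)=\int_0^xu_x(y,t+s)\,dy+\int_0^tu_t(0,\sigma+s)\,d\sigma\to\varphi_0(x)+\frac\pi2t
$$
as $s\to\infty$, uniformly for $|x|\le r$ and bounded $t$. This proves \eqref{conv}.
\end{proof}

\begin{remark}\rm
The proof of \eqref{conv} used the boundary conditions only through \eqref{bdry}, and the time $t=1$ may be replaced by any later time. Hence \eqref{conv} holds for every solution $u\in C^{2,1}([-1,1]\times(0,\infty))$ of \eqref{A} with $u_x(\pm1,t)\to\pm\infty$ as $t\to\infty$, whatever boundary conditions produce this behavior.
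\end{remark}

\end{document}
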